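# Three blocks suffice: paving numbers in the Kadison–Singer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that projections with diagonal 1/2 admit a uniform nontrivial paving into three blocks. Three is optimal, and the best previous number was four. The proof carries a second-order differential inequality through the barrier method. We also disprove the conjecture that two blocks suffice for every diagonal bound below 1/2: the threshold lies between 1/3 and 4/9. Finally, we show that unit vectors with Bessel bound $B$ split into $B+O(B^{4/5})$ Riesz sequences, which is asymptotically optimal.

## 1. Introduction

Matrices are complex. A *positive contraction* is a matrix with $0\preceq A\preceq I$, and $A[S]$ is its principal submatrix on $S$. An *$(r,x)$-paving* of $A$ is a partition $S_1,\dots,S_r$ of the indices with $\|A[S_c]\|\le x$ for all $c$.

Let $\pi_r(\delta)$ be the least $x$ such that every positive contraction with diagonal entries at most $\delta$ has an $(r,x)$-paving, whatever its size. Restricting to projections gives the same number. Put
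$$\delta_r=\sup\{\delta:\pi_r(\delta)<1\}.$$
Weaver's statement $KS_2$ [W] holds with constant $\eta$ exactly when $\pi_2(1/\eta)<1$.

For $B\ge1$, let $N(B)$ be the least $r$ for which there is $\varepsilon>0$ with the following property. Every finite family of unit vectors with Gram matrix $G\preceq BI$ splits into $r$ classes with $G[S_c]\succeq\varepsilon I$. This is the optimal number of classes in the Feichtinger theorem. We have $N(B)\le r$ if and only if $\pi_r(1-1/B)<1$. In one direction take $A=I-G/B$. In the other, conjugate $I-A$ by a diagonal contraction to make its diagonal $1/B$.

### Previous results

- Marcus, Spielman and Srivastava [MSS] solved the Kadison–Singer problem by proving $\pi_r(\delta)\le(r^{-1/2}+\delta^{1/2})^2$. This paves diagonal 1/2 with twelve blocks.
- Bownik, Casazza, Marcus and Speegle [BCMS] proved $\delta_2\ge1/4$.
- Leake and Ravichandran [LR] proved $\delta_r\ge(1-1/r)^2$. This paves diagonal 1/2 with four blocks and gives $N(B)\le\lceil2B\rceil$. They describe paving projections with diagonal 1/2 as "the most important quantitative paving problem".
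- Casazza, Edidin, Kalra and Paulsen [CEKP] showed that two blocks do not suffice for projections with constant diagonal 1/2. The examples of Casazza, Fickus, Mixon and Tremain [CFMT] give $\delta_r\le1-1/r$.
- Song and Yue recently announced a discrepancy bound that gives $\pi_2(\delta)\le\frac12+1.088\sqrt\delta$ ([SY], as reported in [V]). It is nontrivial only for $\delta<0.212$.

The conjecture $\delta_2=1/2$ is stated in [LR, §1].

### New results

**Theorem 1.** Let $\alpha=0.51$. For $0<\delta<\alpha$,
$$\pi_3(\delta)\le\Big(\sqrt{\alpha\delta}+\sqrt{(1-\alpha)(1-\delta)}\Big)^2<1 .$$
In particular $\pi_3(1/2)<0.9999$. Hence the least number of blocks that uniformly and nontrivially paves projections with diagonal 1/2 is exactly three, and $N(2)=3$.

**Theorem 2.** For $0<\delta<1/3$,
$$\pi_2(\delta)\le\tfrac12+\tfrac12\sqrt{6\delta-9\delta^2}<1.$$

This improves the bound of [BCMS] throughout, and the bound from [SY] for $\delta\ge0.141$.

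**Theorem 3.** For every $r\ge2$,
$$\delta_r\le1-\frac{2r+1}{(r+1)(2r-1)}<1-\frac1r .$$
In particular $\delta_2\le4/9$, so the conjecture $\delta_2=1/2$ is false.

Thus the optimal constant in $KS_2$, previously known to lie in $[2,4]$, lies in $[9/4,3]$. We do not determine its exact value.

**Theorem 4.** For all $B\ge1$,
$$\lfloor B\rfloor\le N(B)\le B+25B^{4/5}.$$

### The idea

Our barrier resembles an equation studied by Krasikov [K], who locates the zeros $x_j$ of a real-rooted solution of $f''-2af'+bf=0$ by using the equation to eliminate $f''$ from Laguerre's expression $f'^2-ff''$. His argument needs the equation at only one point, and only as an inequality. Indeed, let $f$ be a real-rooted polynomial with $f>0$ and $f''-2af'+bf\ge0$ at $x$, and put $t=f'/f$. Then
$$\sum_j\frac1{(x-x_j)^2}=\frac{f'^2-ff''}{f^2}\le t^2-2at+b .$$

The barrier method of [MSS, BCMS, LR] maintains a first-order inequality $f'\le\varphi f$ in each variable of a stable polynomial. We maintain the second-order inequality $f''-2af'+bf\ge0$ as well. It controls the spread of the zeros in one variable, and that control preserves the same inequality in the other variables. This gives Theorems 1 and 2.

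Theorem 4 uses the first-order part of the same elimination lemma, with adaptively chosen probabilities. Theorem 3 is a separate construction.

## 2. Tools

A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Call it *positive stable* if it is also positive on the closed nonnegative orthant. We use three published results.

**(T1) Closure properties** (see [MSS, §3] and [Wa]). If $C$ is Hermitian and $A_i\succeq0$, then $\det(C+\sum z_iA_i)$ is stable or zero. This property is preserved by products, by specializing a variable to a real number, by $\partial_i$, and by $1-\lambda\partial_i$ for real $\lambda$.

**(T2) Determinantal representation** (Helton–Vinnikov [HV], in the form of [BCMS, §3]). If $F(u,v)$ is positive stable, then
$$F(u,v)=F(0,0)\det(I+uL+vM)$$
for some real symmetric $L,M\succeq0$.

**(T3) Interlacing** [MSS, §4]. Let $H$ be Hermitian and let $\xi_i$ be independent finitely supported random vectors. Then $\mathbb E\det(xI-H-\sum\xi_i\xi_i^*)$ is real-rooted. For some outcome, $\lambda_{\max}(H+\sum\xi_i\xi_i^*)$ is at most its largest root. (The general case reduces to $H=0$ by adding a multiple of $I$ and using deterministic vectors.)

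Let $P$ be positive stable. Applying (T2) at any point of the orthant, the first derivatives of $\log P$ have the form $\operatorname{tr}L$. The second derivatives have the form $-\operatorname{tr}LM$ or $-\operatorname{tr}L^2$. Hence:

**(a)** On the orthant, $\partial_iP/P$ is nonnegative and nonincreasing in every variable.

**(b)** $\partial_iP$ is positive stable or identically zero.

For (b), a zero of $\partial_iP$ in the orthant forces it to vanish on a translated orthant, by (a). In particular, if a monomial occurs in $P$, then it and all its divisors have positive coefficients.

Throughout, $e_j(\cdot)$ denotes an elementary symmetric function and $\mathbf e_i$ a coordinate vector.

## 3. Eliminating one variable

**Lemma 5.** Let $P(u,z)=\sum_{j=0}^mP_j(z)u^j$ be positive stable, with $m\ge1$ and $P_m\not\equiv0$. Let $-\rho_1,\dots,-\rho_m<0$ be the zeros of $P(u,0)$. Suppose that $Z=\sum\rho_k-\sigma>0$, and put
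$$s_k=Z-\rho_k,\qquad Q=P_{m-1}-\sigma P_m .$$

1. $Q$ is positive stable, and $Q\ge ZP_m$ on the orthant.
2. Suppose also that all $s_k\ge0$. Fix a variable $v$ among the $z$. Let $f=1+f_1v+f_2v^2+\cdots$ and $g=1+g_1v+g_2v^2+\cdots$ be the normalized restrictions of $P$ and $Q$ to the $v$-axis. Then there are $x_1,\dots,x_m\ge0$ with $X=\sum x_k\le f_1$ such that, with $\Delta=Z^{-1}\sum s_kx_k\ge0$,
$$g_1=f_1-\Delta,\qquad g_2\ge f_2-(f_1-X)\Delta-e_2(x).\tag{1}$$

*Proof.* The polynomial $Q$ is the value of $\partial_u^{m-1}P/(m-1)!$ at $u=-\sigma/m$, so it is stable or zero. By (a) and (b), applied to $\partial_u^{m-1}P$, the ratio $P_{m-1}/P_m$ is nondecreasing on the orthant. It equals $\sum\rho_k$ at the origin. This proves part 1.

For part 2, apply (T2) to the restriction of $P$ to the $(u,v)$-plane. Choose the basis so that
$$L=\operatorname{diag}(1/\rho_1,\dots,1/\rho_m,0,\dots,0).$$
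Let $M_0$ be the principal submatrix of $M$ on the indices greater than $m$. Let $M_k$ be the one on those indices together with $k$. Expanding in $u$ gives
$$f=\det(I+vM),\qquad Zg=\sum_k\rho_k\det(I+vM_k)-\sigma\det(I+vM_0).$$

Put $x_k=M_{kk}$, so that $\operatorname{tr}M_0=f_1-X\ge0$. Comparing linear coefficients gives $g_1=f_1-\Delta$.

Let $E$ be the coefficient of $v^2$ in $\det(I+vM_0)$, and put
$$d_k=\sum_{j>m}(M_{kk}M_{jj}-M_{kj}^2)\le x_k(f_1-X).$$
Then
$$g_2=E+Z^{-1}\sum\rho_kd_k,\qquad f_2\le E+\sum d_k+e_2(x).$$
Subtracting and using $s_k\ge0$ gives (1). ∎

## 4. The second-order barrier

In this section $r\in\{2,3\}$, with the following constants.

| $r$ | $a$ | $b$ | $\sigma$ |
|---|---|---|---|
| 2 | 2 | 6 | 2/3 |
| 3 | 13/4 | 27/2 | 1.53 |

Call a polynomial $f$ of degree $r$ *admissible* if its zeros are negative, $f(0)>0$, and
$$f'(0)\le rf(0),\qquad f''(0)-2af'(0)+bf(0)\ge0.\tag{2}$$
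If the zeros are $-\rho_k$ and $\lambda_k=1/\rho_k$, these conditions read
$$e_1(\lambda)\le r,\qquad e_2(\lambda)-a\,e_1(\lambda)+b/2\ge0.\tag{3}$$

**Lemma 6.** Let $-\rho_k$ be the zeros of an admissible polynomial. Put $\Sigma=\sum\rho_k$, $Z=\Sigma-\sigma$ and $s_k=Z-\rho_k$. Then $Z>0$ and all $s_k\ge0$. Moreover, for $x\ge0$ with $X=\sum x_k\le r$,
$$(a-r+X)\sum s_kx_k\ge Z\,e_2(x).\tag{4}$$

*Proof.* Cauchy–Schwarz gives $\Sigma\ge r^2/e_1(\lambda)\ge r$, so $Z>0$.

**The case $r=2$.** Here $s_1+s_2=\Sigma-4/3>0$, and by (3),
$$s_1s_2=\frac19+\frac{\rho_1\rho_2}3\big(e_2(\lambda)-2e_1(\lambda)+3\big)\ge\frac19 .$$
So $s_1,s_2>0$. The difference of the two sides of (4) is
$$s_1x_1^2+s_2x_2^2-\tfrac23x_1x_2\ge0.$$

**The case $r=3$.**

*Step 1.* We show that
$$J:=e_1(\lambda)-\sigma e_2(\lambda)+3(\sigma-1)e_3(\lambda)\ge0.\tag{5}$$
Decrease $e_3$, keeping $e_1$ and $e_2$ fixed, until the smallest $\lambda_k$ vanishes or the two largest coincide. This preserves (3) and decreases $J$. So it suffices to treat these two configurations.

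Let $q(\ell)=\ell^2-\frac{13}2\ell+\frac{27}4$. Its smaller root is $(13-\sqrt{61})/4<1.3$, and its larger root exceeds 5. Note also that $1.3\,\sigma<2$.

Suppose that one $\lambda_k$ vanishes. Then $e_2\le e_1^2/4$, so (3) gives $q(e_1/2)\ge0$ and hence $e_1<2.6$. Therefore $J\ge e_1(1-\sigma e_1/4)\ge0$.

Suppose instead that $\lambda=(\mu,\ell,\ell)$ with $\mu\ge0$. Then $\ell\le3/2$, and (3) gives $q(\ell)\ge\mu(13/4-2\ell)$. Thus $\ell<1.3$ and
$$0\le\mu\le\mu_*:=\frac{q(\ell)}{13/4-2\ell}.$$
The function
$$J(\mu)=\ell(2-\sigma\ell)+\mu\big(1-2\sigma\ell+3(\sigma-1)\ell^2\big)$$
is affine, and $J(0)\ge0$. Expanding gives
$$(13/4-2\ell)\,J(\mu_*)=3(\ell-1)^2\,(0.53\,\ell^2-2.385\,\ell+2.25).$$
The last factor decreases on $[0,1.3]$ and equals $0.0452$ at $1.3$. So $J(\mu_*)\ge0$, which proves (5).

*Step 2.* Put $\kappa=2\sigma-3=0.06$ and $W=Z-\kappa>0$. We claim that
$$X\sum s_kx_k\ge W e_2(x).\tag{6}$$
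By homogeneity, take $x_k=\frac13+y_k$ with $\sum y_k=0$. The difference of the two sides is
$$\frac{\Sigma-3}3-\sum\rho_ky_k+\frac W2\sum y_k^2 .$$
Its minimum over such $y$ is
$$\frac{\Sigma-3}3-\frac{\Sigma^2-3e_2(\rho)}{3W}
=\frac{e_2(\rho)-\sigma\Sigma+3(\sigma-1)}W
=\frac{\rho_1\rho_2\rho_3\,J}W\ge0 .$$
This proves (6). Taking $x$ to be a coordinate vector gives $s_k\ge0$.

*Step 3.* By Cauchy–Schwarz,
$$s_1+s_2=\rho_1+\rho_2+2\rho_3-2\sigma\ge\frac{(2+\sqrt2)^2}3-3.06>12\kappa,$$
and likewise for the other pairs. Since $a-3=1/4\ge X/12$,
$$(a-3)\sum s_kx_k\ge\frac1{12}\sum_{k<l}(s_k+s_l)x_kx_l\ge\kappa\,e_2(x).$$
Adding (6) gives (4). ∎

Call $P(u_1,\dots,u_n)$ *good* if:

- it is positive stable, of degree at most $r$ in each variable;
- it contains the monomial $\prod u_i^r$;
- its restriction to each coordinate axis is admissible.

For $n=0$, this means that $P$ is a positive constant.

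**Proposition 7.** If $P=\sum_jP_ju_1^j$ is good, then so is $Q=P_{r-1}-\sigma P_r$.

*Proof.* By Lemma 6, both parts of Lemma 5 apply. So $Q$ is positive stable. Letting all variables tend to infinity in $Q\ge ZP_r$ shows that $Q$ contains the top monomial. By (b), its axis restrictions have degree $r$.

On each remaining axis, (1) gives $g_1\le f_1\le r$. By (1) and (4),
$$(g_2-ag_1)-(f_2-af_1)\ge(a-f_1+X)\Delta-e_2(x)\ge0 .$$
Thus both inequalities in (2) persist. ∎

**Lemma 8.** Let $C\succ0$, and let $w_1,\dots,w_n$ be linearly independent with $w_i^*C^{-1}w_i\le1$. Then $\det(C+\sum u_iw_iw_i^*)^r$ is good.

*Proof.* Independence gives the top monomial. Each normalized axis restriction is $(1+\lambda u)^r$ with $0<\lambda\le1$. The second expression in (3) equals $(1-\lambda)(3-\lambda)$ for $r=2$, and $3(1-\lambda)(9/4-\lambda)$ for $r=3$. Both are nonnegative. ∎

## 5. Proofs of Theorems 1 and 2

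**Proof of Theorem 1.** Take $r=3$, so that $\alpha=\sigma/3$. Let $A$ be an $n\times n$ positive contraction with diagonal at most $\delta$. For $t>1$, convexity of $\lambda\mapsto1/(t-\lambda)$ on $[0,1]$ gives
$$\big((tI-A)^{-1}\big)_{ii}\le\frac\delta{t-1}+\frac{1-\delta}t=:\frac1p .$$
By Lemma 8, for every $t'\ge t$ the polynomial
$$P(u)=\det\big(t'I-A+p\operatorname{diag}(u)\big)^3$$
is good.

The operation in Proposition 7 applies $\frac12\partial_i^2$ and sets $u_i=-\alpha$. Each of the three determinants is affine in $u_i$, so $\frac12\partial_i^2$ sums over the choice of the one determinant that is not differentiated. Eliminating all variables therefore gives, as in [LR],
$$p^{2n}\sum_{S_1,S_2,S_3}\ \prod_{c=1}^3\det(xI-A[S_c]),\qquad x=t'-\alpha p,$$
where the sum is over ordered partitions. By Proposition 7, this is positive for every $x\ge t-\alpha p$.

Write $t=1-\delta+s$ with $s>\delta$. Then
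$$t-\alpha p=\alpha\delta+(1-\alpha)(1-\delta)+(1-\alpha)s+\frac{\alpha\delta(1-\delta)}s .$$
Choose $s=\sqrt{\alpha\delta(1-\delta)/(1-\alpha)}$, which exceeds $\delta$ because $\alpha>\delta$. Then $t-\alpha p$ is the bound in the theorem.

Let $\xi_i$ be $A^{1/2}\mathbf e_i$, placed in a uniformly random summand of $(\mathbb C^n)^3$. The characteristic polynomial of $\sum\xi_i\xi_i^*$ is $x^{2n}\prod_c\det(xI-A[S_c])$, so (T3) gives the paving.

At $\delta=1/2$ the bound is $\frac12+\sqrt{0.2499}<0.9999$. Two blocks do not suffice by [CEKP], or by Theorem 3. ∎

**Proof of Theorem 2.** Replacing $A$ by $(1-\varepsilon)A+\varepsilon\delta I$ and letting $\varepsilon\to0$, we may assume $A\succ0$. Then $A$ is the Gram matrix of independent vectors $v_i$ with $\|v_i\|^2\le\delta$ and $T=\sum v_iv_i^*\preceq I$. Put
$$y=\sqrt{\frac{3\delta}{2-3\delta}}<1,\qquad p=\frac32\Big(\frac1y-y\Big),\qquad x_0=y+\delta p=\sqrt{6\delta-9\delta^2}.$$

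Fix $x\ge x_0$ and let $D(z)=\det(xI+\sum z_iv_iv_i^*)$. Substitute $z_i=pu_i-y$. Since $xI-yT\succeq\delta pI$, Lemma 8 shows that $D^2$ is a good polynomial in $u$, with $r=2$.

Applying $1-\frac12\partial_{z_i}^2$ and setting $z_i=0$ sends a good polynomial $P_0+P_1u_i+P_2u_i^2$ to
$$P_0+\frac yp\Big(P_1-\frac23P_2\Big).$$
This is stable by (T1), because $1-\frac12\partial^2=(1-\partial/\sqrt2)(1+\partial/\sqrt2)$. Both summands are good, by (b) and Proposition 7. Since the conditions (2) are linear, the sum is good.

The polynomial $D$ is multiaffine. For independent uniform signs $\epsilon_i$ we therefore have
$$\mathbb E\,D(\epsilon)D(-\epsilon)=\prod_i\big(1-\tfrac12\partial_{z_i}^2\big)D^2\Big|_{z=0}>0\qquad(x\ge x_0).$$
Apply (T3) with $H=-(T\oplus T)$, and with $\xi_i=\sqrt2\,v_i$ placed in a uniformly random summand. We obtain signs with $\|\sum\epsilon_iv_iv_i^*\|\le x_0$. The two classes have frame operators $\frac12(T\pm\sum\epsilon_iv_iv_i^*)$, each of norm at most $(1+x_0)/2$. ∎

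## 6. Proof of Theorem 3

We find a small configuration on which every partition incurs a fixed loss, and then compound that loss. Rescaled Fourier matrices also appear in [CFMT]. Amplification of a small local excess also underlies the counterexamples to the Bilu–Linial conjecture in [Be].

Fix $r\ge2$ and $\delta>1-\frac{2r+1}{(r+1)(2r-1)}$. Put $n=2r-1$.

**Lemma 9.** There are $w_1,\dots,w_n\in\mathbb C^n$, a matrix $\Omega\succeq0$ and $\gamma>0$ with the following properties. Write $\Theta=I+\sum w_jw_j^*$, and let $\Pi(K)$ be the orthogonal projection onto $\{w_j:j\notin K\}^\perp$. Then
$$w_j^*\Theta^{-1}w_j\le\delta,\qquad\operatorname{tr}\Omega\Theta^{-1}=1,$$
and every partition $K_1,\dots,K_r$ of $[n]$ satisfies
$$\sum_c\operatorname{tr}\Omega\,\Pi(K_c)\ge(1+\gamma)r.$$

*Proof.* Let $(m_0,\dots,m_{n-1})=(\mu,r,\tau,\dots,\tau)$ with $\mu,\tau>0$. Define biorthogonal bases by
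$$w_j=n^{-1/2}\big(m_k^{-1/2}e^{2\pi ijk/n}\big)_{k=0}^{n-1},\qquad
u_j=n^{-1/2}\big(m_k^{1/2}e^{2\pi ijk/n}\big)_{k=0}^{n-1}.$$
Then $\Pi(K)$ projects onto $\operatorname{span}\{u_j:j\in K\}$, and $\Theta^{-1}=\operatorname{diag}\big(m_k/(1+m_k)\big)$. Hence
$$w_j^*\Theta^{-1}w_j=\frac1n\sum_k\frac1{1+m_k}\le\frac1n\Big(n-2+\frac1{r+1}+\frac1{\mu+1}\Big).$$
Fix $\mu$ so large that the right side is at most $\delta$.

Let $\Omega_0=\operatorname{diag}(1,0,r,\dots,r)$. As $\tau\to0$,
$$r\operatorname{tr}\Omega_0\Theta^{-1}\to r-\frac r{\mu+1}.$$

If some class has at least three elements, its projection has trace at least 1 on the last $n-2$ coordinates. Then $\sum_c\operatorname{tr}\Omega_0\Pi(K_c)\ge r$.

Otherwise there are $r-1$ pairs and one singleton. As $\tau\to0$, the projection of each pair tends to the projection onto the first two coordinates. Hence
$$\sum_c\operatorname{tr}\Omega_0\Pi(K_c)\to r-1+\frac\mu{\mu+r}=r-\frac r{\mu+r}>r-\frac r{\mu+1}.$$
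There are finitely many partitions. Take $\tau$ small and normalize $\Omega_0$. ∎

Suppose, for a contradiction, that every projection with diagonal at most $\delta$ has an $(r,x)$-paving, where $x<1$. Put $V_0=(1-x)^{-r}$. Choose $\theta\in(0,1/2)$ so small that
$$\Lambda:=(1-\theta)^{r-1}\big(1-\theta+\theta r(1+\gamma/2)\big)>1 .$$
Then choose $\varepsilon\in(0,1)$ so small that
$$\frac{1+\gamma}{1+2\varepsilon V_0\|\Theta\|}\ge1+\frac\gamma2.\tag{7}$$

A *marked frame* is a finite family $(v_i)$ together with a matrix $\varrho\succeq0$, such that
$$T=\sum v_iv_i^*\succ0,\qquad v_i^*T^{-1}v_i\le\delta,\qquad\operatorname{tr}\varrho T^{-1}=1.$$
Marked frames exist: take many equal vectors in $\mathbb C^1$. For a partition $S_1,\dots,S_r$, put
$$T_c=\sum_{i\notin S_c}v_iv_i^*+\varepsilon\sum_{i\in S_c}v_iv_i^*,\qquad g_c=\operatorname{tr}\varrho T_c^{-1}\ge1 .$$
The *value* $V$ of the marked frame is the minimum of $\prod_cg_c$ over all partitions.

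A linear change of coordinates makes $T=I$ without changing $V$. The Gram matrix is then a projection with diagonal at most $\delta$. Our assumption gives a partition with all $T_c\succeq(1-x)I$. Hence $1\le V\le V_0$ for every marked frame.

From a marked frame of value $V$ we will construct marked frames of value at least $\Lambda V-o(1)$. Taking suprema then gives the contradiction.

**Construction.** Start with a marked frame in $\mathbb C^d$ with $T=I$. Let $\varrho=\sum p_j\psi_j\psi_j^*$ be a spectral decomposition. With independent uniform signs, the vector $\phi=\sum\pm\sqrt{p_j}\,\psi_j$ satisfies
$$\|\phi\|=1,\qquad\mathbb E\phi=0,\qquad\mathbb E\phi\phi^*=\varrho.$$
For a large integer $L$, take $L(n+1)$ independent copies $\phi_a$ of $\phi$ on a finite uniform probability space $\mathcal X$. The vectors $|\mathcal X|^{-1/2}(\phi_a(\omega))_\omega$ are orthonormal in $\mathcal H=\bigoplus_{\omega\in\mathcal X}\mathbb C^d$. They define an isometry $U:(\mathbb C^{n+1})^L\to\mathcal H$.

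The new frame consists of a copy of the old frame in each summand of $\mathcal H$, together with all vectors $Uw_j^{(l)}$. Here $w_j^{(l)}$ is $w_j\oplus0$ in the $l$-th copy of $\mathbb C^{n+1}$. The new mark is
$$\varrho'=\frac1L\,U\Big(\bigoplus_{l=1}^L\Omega'\Big)U^*,\qquad\Omega'=\theta\Omega\oplus(1-\theta).$$
For $G\succ0$ and $R\succeq0$, the Woodbury identity gives
$$U^*(G^{-1}+URU^*)^{-1}U=\big((U^*GU)^{-1}+R\big)^{-1}.\tag{8}$$
Taking $G=I$ and using Lemma 9 verifies the marked frame conditions for the new vectors and for $\varrho'$. They hold for the old vectors because the frame operator has only increased.

**Analysis.** Take a partition attaining the new value $V'=\prod g'_c$. Let $G_c(\omega)$ be the matrix $T_c^{-1}$ of the induced partition on copy $\omega$. Put
$$G_c=\bigoplus_\omega G_c(\omega),\qquad\bar g_c=\mathbb E\operatorname{tr}\varrho\,G_c(\omega),\qquad X_c=U^*G_cU .$$
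Then $I\preceq X_c\preceq\varepsilon^{-1}I$. Concavity of the logarithm gives $\prod\bar g_c\ge V$.

The entries of $X_c-\bar g_cI$ are $\mathbb E\operatorname{tr}\big(G_c(\omega)Y_{ab}\big)$, where $Y_{ab}=\phi_b\phi_a^*-\mathbf 1_{a=b}\,\varrho$. Each $Y_{ab}$ has mean zero in each of the random vectors on which it depends. So the $Y_{ab}$ with $a\le b$ are orthogonal for the averaged Hilbert–Schmidt inner product, and they have norm at most 1. Bessel's inequality gives
$$\|X_c-\bar g_cI\|_{HS}^2\le2d/\varepsilon^2,\tag{9}$$
independently of $L$ and of the partition.

Let $(K_{c,l})_c$ be the induced partition of the $l$-th set of new vectors. As matrices on $\mathbb C^{n+1}$, put
$$R_{c,l}=\sum_{j\notin K_{c,l}}w_jw_j^*+\varepsilon\sum_{j\in K_{c,l}}w_jw_j^* .$$
By the resolvent identity, $X\mapsto(X^{-1}+R)^{-1}$ is $\varepsilon^{-2}$-Lipschitz in Hilbert–Schmidt norm on $I\preceq X\preceq\varepsilon^{-1}I$. Also $\|\varrho'\|_{HS}=O(L^{-1/2})$. So (8) and (9) give
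$$g'_c=\frac1L\sum_l\operatorname{tr}\Omega'\big(\bar g_c^{-1}I+R_{c,l}\big)^{-1}+O(L^{-1/2}).$$

On the last coordinate this inverse equals $\bar g_c$. On $\mathbb C^n$ it dominates $(\bar g_c^{-1}+\varepsilon\|\Theta\|)^{-1}\Pi(K_{c,l})$. With $q_c=L^{-1}\sum_l\operatorname{tr}\Omega\,\Pi(K_{c,l})$, we obtain
$$g'_c\ge\bar g_c\Big(1-\theta+\frac{\theta q_c}{1+\varepsilon\|\Theta\|\bar g_c}\Big)-O(L^{-1/2}).$$

Since $g'_c\le V'\le V_0$, this forces $\bar g_c\le2V_0$ for large $L$. Lemma 9 gives $\sum q_c\ge(1+\gamma)r$. Now multiply over $c$, using (7) and the inequality
$$\prod_c(1-\theta+\theta t_c)\ge(1-\theta)^{r-1}\Big(1-\theta+\theta\sum_ct_c\Big)\qquad(t_c\ge0).$$
The result is $V'\ge\Lambda V-O(L^{-1/2})$, as required. ∎

## 7. Proof of Theorem 4

We remove $k$ Riesz sequences at a time, lowering the Bessel bound by almost $k$.

**Proposition 10.** Let $\Gamma$ be a positive contraction with constant diagonal $\beta>0$, and let $k\ge1$ be an integer. Suppose that $\eta=k\beta\le1/10$ and $\beta\le\eta^5$. Put $\varepsilon=\eta^2/(2k)$. Then there is a partition $S_0,\dots,S_k$ with
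$$\|\Gamma[S_0]\|\le1-\eta+5\eta^2,\qquad\Gamma[S_c]\succeq\varepsilon^2I\quad(1\le c\le k).$$

*Proof.* Put
$$A=I-\Gamma,\qquad t=1+\eta^2,\qquad\ell=\eta-4\eta^2,\qquad\eta_1=\frac\eta{1+\varepsilon}.$$
With $D=\operatorname{diag}(1+\varepsilon+\varepsilon z_i)$ and $Y=\operatorname{diag}(y_i)$, define
$$P(\zeta,z,y)=\det\big((1+\zeta)D-A\big)^k\,\det\big((1+\zeta)tI-\Gamma^{1/2}(I-Y)\Gamma^{1/2}\big).$$
This polynomial is positive stable. For the first determinant, write it as $\det D\cdot\det\big((1+\zeta)I-A^{1/2}D^{-1}A^{1/2}\big)$. The last matrix has positive definite imaginary part when all variables lie in the upper half-plane.

We eliminate the pairs $(z_i,y_i)$ one at a time, maintaining positive stability and the following conditions on the remaining indices:

- The degrees in $z_i$ and $y_i$ are at most $k$ and 1, and the monomial $\prod z_i^k$ occurs.
- At the origin, $\partial_{z_i}\log P\le k-\eta_1$ and $\partial_{y_i}\log P\le\eta^3$.

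The derivative bounds hold initially because
$$\varepsilon(\varepsilon I+\Gamma)^{-1}\preceq I-\frac{\Gamma}{1+\varepsilon},\qquad\Gamma(tI-\Gamma)^{-1}\preceq\frac{\Gamma}{\eta^2}.$$

**One step.** Restrict the current polynomial to the $(z_i,y_i)$-plane, obtaining $p(z_i)+y_iq(z_i)$. Let $-\rho_1,\dots,-\rho_k$ be the zeros of $p$. Put $\Sigma=\sum\rho_j$ and $R=\max\rho_j$. Since $\sum1/\rho_j\le k-\eta_1$, we have $R>1$.

The identity $\rho-1=(1-1/\rho)+(\rho-1)^2/\rho$ gives $\Sigma-k\ge\eta_1+(R-1)^2/R$. With $\nu=1-1/R$,
$$\frac{\Sigma-k}R\ge\eta_1(1-\nu)+\nu^2\ge\eta_1-\frac{\eta_1^2}4 .$$
Since $k\varepsilon=\eta^2/2$ and $\eta_1\ge\eta-\eta^2/4$, it follows that
$$\Sigma-k(1+\varepsilon)\ge(\eta-\eta^2)R.\tag{10}$$

Put $Z_0=(1+\eta)R$ and $h=h_i=(1-\eta^2)Z_0$. Define
$$\widetilde P=(u+h)\,P\big|_{z_i=u,\ y_i=u/(u+h)} .$$
The map $u\mapsto u/(u+h)$ preserves the upper half-plane. So $\widetilde P$ is positive stable, of degree $k+1$ in $u$. Its restriction to the $u$-axis is $F=(u+h)p+uq$. Denote the zeros of $F$ by $-\tilde\rho_j$.

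By (T2), $q/p=\operatorname{tr}\big((I+uL)^{-1}M\big)$. Hence there are $w_0,\dots,w_k\ge0$ with $\sum w_j\le\eta^3$ such that
$$\frac Fp=h+(1+w_0)u+\sum_{j=1}^k\frac{w_j\rho_ju}{u+\rho_j}.$$
At $u=-s$ with $s>Z_0$, this is at most $h-s+\eta^2s<0$. So every $\tilde\rho_j\le Z_0$. Expanding at infinity gives
$$\sum\tilde\rho_j=\Sigma+\frac{h+\sum_{j\ge1}w_j\rho_j}{1+w_0}\ge\Sigma+h(1-\eta^3).$$
Take $\sigma=k(1+\varepsilon)+h\ell$. By (10),
$$\sum\tilde\rho_j-\sigma\ge Z_0\big(\eta-2\eta^2+1-\eta^2-\eta^3-\ell\big)\ge Z_0 .$$

Thus both parts of Lemma 5 apply to $\widetilde P$. The polynomial $Q=\widetilde P_k-\sigma\widetilde P_{k+1}$ is positive stable, and no remaining logarithmic derivative at the origin has increased. The inequality $Q\ge Z\widetilde P_{k+1}$ shows that the top $z$-monomial survives. So all the conditions are maintained.

**The final polynomial.** Comparing coefficients gives
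$$Q=\frac{\partial_{z_i}^{k-1}P}{(k-1)!}\bigg|_{z_i=-1-\varepsilon,\ y_i=1}
+h_i(1-\ell)\,\frac{\partial_{z_i}^kP}{k!}\bigg|_{y_i=-\ell/(1-\ell)} .$$
The first term assigns $i$ to one of the $k$ equal determinants, namely the one not differentiated. The second assigns it to the last determinant.

After all eliminations we therefore have a positive multiple of
$$\mathbb E\det\Big((1+\zeta)I-\sum\xi_i\xi_i^*\Big).$$
Here the $\xi_i$ are independent vectors in a direct sum of $k+1$ blocks, with the following values and relative weights:

- $(1-\varepsilon^2)^{-1/2}A^{1/2}\mathbf e_i$ in block $c\in\{1,\dots,k\}$, each with weight $(1-\varepsilon^2)\varepsilon^{k-1}$;
- $(t(1-\ell))^{-1/2}\Gamma^{1/2}\mathbf e_i$ in block 0, with weight $h_i(1-\ell)\varepsilon^k$.

This polynomial is positive for $\zeta\ge0$. By (T3), some partition satisfies $\|A[S_c]\|\le1-\varepsilon^2$ for $c\ge1$, and
$$\|\Gamma[S_0]\|\le t(1-\ell)\le1-\eta+5\eta^2. \qquad∎$$

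**Proof of Theorem 4.** The lower bound follows by taking $\lfloor B\rfloor$ copies of one vector.

For $B\le20^5$, the upper bound follows from $N(B)\le\lceil2B\rceil$ [LR].

For larger $B$, put $k=\lceil B^{4/5}\rceil$ and $\eta=k/B$. Then $B^{-1/5}\le\eta\le2B^{-1/5}\le1/10$. Proposition 10, applied to $\Gamma=G/B$, gives
$$N(B)\le k+N(B'),\qquad B'=B-k+5k\eta\in[1,\,B-k/2].$$
By concavity,
$$25\big(B^{4/5}-B'^{4/5}\big)\ge10kB^{-1/5}\ge5k\eta .$$
Hence
$$N(B)-B-25B^{4/5}\le N(B')-B'-25B'^{4/5}.$$
Finitely many iterations reach the range $B\le20^5$, where the right side is nonpositive. ∎

## References

[Be] J. Beiruty, *Counterexamples to the Bilu–Linial signing conjecture in every degree $d\ge3$ and an improved upper bound*, arXiv:2611.37383.

[BCMS] M. Bownik, P. Casazza, A. Marcus, D. Speegle, *Improved bounds in Weaver and Feichtinger conjectures*, J. Reine Angew. Math. 749 (2019); arXiv:1508.07353.

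[CEKP] P. Casazza, D. Edidin, D. Kalra, V. Paulsen, *Projections and the Kadison–Singer problem*, arXiv:math/0701450.

[CFMT] P. Casazza, M. Fickus, D. Mixon, J. Tremain, *Concrete constructions of non-pavable projections*, arXiv:1005.2164.

[HV] J. W. Helton, V. Vinnikov, *Linear matrix inequality representation of sets*, Comm. Pure Appl. Math. 60 (2007).

[K] I. Krasikov, *On zeros of polynomials and allied functions satisfying second order differential equations*, arXiv preprint, November 2002.

[LR] J. Leake, M. Ravichandran, *Mixed determinants and the Kadison–Singer problem*, Math. Ann. 377 (2020); arXiv:1609.04195.

[MSS] A. Marcus, D. Spielman, N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015); arXiv:1306.3969.

[SY] Song and Yue, *Two standard deviations are necessary for the Kadison–Singer problem*, preprint, 2026; cited from [V].

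[V] D. Vagnozzi, *Hardness of algorithmic Kadison–Singer problem from approximate hypergraph colouring*, arXiv:2611.27740.

[Wa] D. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).

[W] N. Weaver, *The Kadison–Singer problem in discrepancy theory*, Discrete Math. 278 (2004).
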